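\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}_\sigma}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{On maximizing measures for irreducible countable Markov shifts: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bissacot and Freire showed that a coercive potential of bounded variation on an irreducible countable Markov shift has a maximizing measure, and that a single subshift over a finite alphabet supports all its maximizing measures. We derive both statements from one bound on Birkhoff sums, proved by induction on their length. Neither an ergodic theorem nor the density of periodic measures is needed. The same bound gives their non-coercive criterion and their result for sequences of non-negative reals.
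\end{abstract}

\section{Introduction}

\textit{Ergodic Optimization} asks which invariant probability measures of a dynamical system give the largest integral to a function $f$, and where these maximizing measures are supported; see the survey \cite{Jenkinson}. For continuous $f$ on a compact space they exist by weak* compactness. Without compactness there may be none.

Here the system is the shift $\sigma$ on an irreducible Markov shift $\Sigma_\A(\N)$. For a set of symbols $\cA\subset\N$, let $\Sigma_\A(\cA)$ be the subshift that uses only these symbols, and put
\[
\beta_\cA:=\sup_{\mu\in\M(\Sigma_\A(\cA))}\int f\,d\mu\,,\qquad \beta:=\beta_\N\,,
\]
where $\M$ denotes the invariant Borel probability measures. Call $f$ \textit{coercive} if $\sup\{f(x):x_0=i\}\to-\infty$ as $i\to\infty$. Our purpose is to give a short proof of the main theorem of Bissacot and Freire \cite{BF}.

\begin{theorem}\label{main}
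Suppose that $\A$ is irreducible and that $f:\Sigma_\A(\N)\to\R$ is coercive and has bounded variation. Then some finite set $\cA\subset\N$, with $\A|_{\cA\times\cA}$ irreducible, satisfies
\[
\beta=\beta_\cA\,,
\]
and $\supp\nu\subset\Sigma_\A(\cA)$ for every maximizing measure $\nu$.
\end{theorem}

In particular a maximizing measure exists, because $f$ is continuous and $\Sigma_\A(\cA)$ is compact.

Earlier results of this kind concern finitely primitive shifts \cite{BG,JMU0,JMU1,Morris} or renewal shifts \cite{Iommi}. More recently, existence has been obtained under other hypotheses by controlling the escape of mass \cite{FG,Velozo}. The tightness argument of Freire and Gonschorowski \cite{FG} is short and very general but, as they point out, it does not confine the measures to a finite alphabet. The work on subactions in \cite{CF,GG} quotes Theorem~\ref{main} from \cite{BF}, and we know of no other proof of the full statement.

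Our argument also gives the non-coercive version in \cite[Theorem 2]{BF}, with the same constant.

\begin{theorem}\label{noncoercive}
Suppose that $\A$ is irreducible and that $f:\Sigma_\A(\N)\to\R$ is bounded above and has bounded variation. Let $\epsilon>0$ and integers $I_2>I_1>0$ be such that
\[
f(x)<\beta-\epsilon\ \text{ if } x_0\ge I_1\,,\qquad f(x)<C\ \text{ if } x_0\ge I_2\,,
\]
with $C$ as in \eqref{C}. Then the conclusions of Theorem~\ref{main} hold.
\end{theorem}

The proof in \cite{BF} first passes to periodic orbits, through the ergodic decomposition and the density of periodic measures \cite{Parthasarathy}. It then selects a suitable word in each nearly optimal orbit and rebuilds it into a better orbit. The statement on supports takes a second surgery, along a generic point, together with Atkinson's lemma \cite{Atkinson}.

We replace all these steps by a bound valid on every orbit segment. After a constant is subtracted from $f$, a segment that stays in $\cA$ gains at most an amount $K$ that does not depend on $\cA$. If $\cA$ is large, each symbol outside $\cA$ costs more than $K$. Cutting at such a symbol leaves two shorter segments, so the induction is just $K-K+K=K$. One integration then gives both parts of the theorem.

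Two ingredients are borrowed. The use of two nested finite alphabets, with connecting words taken in the smaller one, comes from \cite{BF}. Bounding a Birkhoff sum by closing the segment into a periodic orbit (Lemma~\ref{closing}) is a standard device from the theory of subactions; see \cite{CLT} and, for countable shifts, \cite[Lemma 1]{CF}. The simplification lies in Lemma~\ref{key} and in the choice of the constant $b$ to which it is applied.

Section 2 fixes the notation. Section 3 proves the two lemmas and the equality $\beta=\beta_\cA$, and Section 4 reads off the statement on supports. Section 5 treats real symbols.

\section{Setting and notation}

Let $\N=\{0,1,2,\dots\}$ and $\A:\N\times\N\to\{0,1\}$. A word or sequence is \textit{allowable} if $\A(i,j)=1$ whenever $j$ immediately follows $i$ in it. The space $\Sigma_\A(\N)$ of allowable sequences $x=x_0x_1\dots$ carries the product topology and the shift $(\sigma x)_i=x_{i+1}$. We write $[\cA]:=\{x:x_0\in\cA\}$.

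A word $w$, possibly empty, \textit{connects} $i$ to $j$ if $iwj$ is allowable. A set of symbols $\cB$ is \textit{irreducible} if any $i,j\in\cB$ are connected by a word in $\cB$; this is what irreducibility of $\A|_{\cB\times\cB}$ means. We assume that $\N$ is irreducible. Then every finite set of symbols lies in a finite irreducible one: join its elements into a periodic sequence by connecting words, and take all the symbols of that sequence. In a finite irreducible set $\cB$, a shortest connecting word repeats no symbol, so its length is at most $|\cB|$.

The function $f$ has \textit{bounded variation} if
\[
V:=\sum_{j\ge1}V_j<\infty\,,\quad\text{where}\quad V_j:=\sup\{f(x)-f(y):x_i=y_i\text{ for }0\le i<j\}\,.
\]
Write $S_nf:=\sum_{k=0}^{n-1}f\circ\sigma^k$, with $S_0f=0$. Comparing term by term,
\begin{equation}\label{var}
|S_nf(x)-S_nf(y)|\le V_n+\dots+V_1\le V\quad\text{if }x_i=y_i\text{ for }0\le i<n\,.
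\end{equation}
Such an $f$ is continuous, and it is bounded on $[\cB]$ for every finite $\cB$. If it is also coercive, it is therefore bounded above. For $f$ bounded above, $\beta$ is finite, since periodic orbits exist.

\section{Proof of the existence statements}

We start by closing an orbit segment.

\begin{lemma}\label{closing}
Let $b\ge\beta_\cA$, $n\ge1$ and $x_0,\dots,x_{n-1}\in\cA$. Let $w$ be a word in $\cA$, of length $q\ge0$, that connects $x_{n-1}$ to $x_0$. Then there is a point $y$ beginning with $w$ such that
\[
S_nf(x)-nb\le V+qb-S_qf(y)\,.
\]
\end{lemma}

\begin{proof}
Let $z\in\Sigma_\A(\cA)$ be the periodic repetition of $x_0\dots x_{n-1}w$, and let $y=\sigma^nz$. The uniform measure on the orbit of $z$ is invariant, so
\[
S_nf(z)+S_qf(y)=S_{n+q}f(z)\le(n+q)b\,.
\]
By \eqref{var}, $S_nf(x)\le S_nf(z)+V$.
\end{proof}

The next lemma is the main step. It uses nothing about the transition matrix.

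\begin{lemma}\label{key}
Let $f$ be Borel and bounded above. Suppose that $\cB\subset\cA$, $b\in\R$ and $K\ge0$ satisfy:
\begin{enumerate}
\item[(a)] $f\le b$ outside $[\cB]$;
\item[(b)] $f<b-K$ outside $[\cA]$;
\item[(c)] $S_nf(x)-nb\le K$ whenever $n\ge1$, $x_0,\dots,x_{n-1}\in\cA$ and $x_0,x_{n-1}\in\cB$.
\end{enumerate}
Then $\int f\,d\mu\le b$ for every invariant probability measure $\mu$, and equality forces $\mu([\cA])=1$.
\end{lemma}

\begin{proof}
Put $g:=f-b$ on $[\cA]$ and $g:=-K$ elsewhere. We show by induction on $n$ that
\begin{equation}\label{bound}
S_ng(x)\le K\quad\text{for all }x\text{ and all }n\ge0\,.
\end{equation}
This is clear for $n=0$. Let $n\ge1$. If $x_k\notin\cA$ for some $k<n$, then
\[
S_ng(x)=S_kg(x)-K+S_{n-k-1}g(\sigma^{k+1}x)\le K-K+K=K\,.
\]
Otherwise $g=f-b$ along the whole segment. If $x_0$ or $x_{n-1}$ is not in $\cB$, the corresponding term of the sum is at most $0$ by (a), and deleting it leaves a Birkhoff sum of length $n-1$. If both are in $\cB$, apply (c). This proves \eqref{bound}.

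We may assume that $\int f\,d\mu>-\infty$, so that $f$ and $g$ are integrable. Integrating \eqref{bound} gives $n\int g\,d\mu\le K$ for all $n$, hence $\int g\,d\mu\le0$. By (b), $f-b\le g$ everywhere, with strict inequality outside $[\cA]$. Both claims follow.
\end{proof}

\begin{proof}[Proof that $\beta=\beta_\cA$ in Theorem~\ref{main}]
Subtracting a constant from $f$, assume that $\beta=0$. By coercivity, choose a finite irreducible set $\cB$ with $f\le-1$ outside $[\cB]$, and put
\[
K:=V+|\cB|\,\sup_{[\cB]}|f|\,.
\]
Then choose a finite irreducible set $\cA\supset\cB$ with $f<-1-K$ outside $[\cA]$, and put
\[
b:=\max\{\beta_\cA,-1\}\in[-1,0]\,.
\]
Conditions (a) and (b) hold because $b\ge-1$. For (c), connect $x_{n-1}$ to $x_0$ by a word in $\cB$ of length $q\le|\cB|$. Since $\beta_\cA\le b\le0$, Lemma~\ref{closing} gives
\[
S_nf(x)-nb\le V+q\sup_{[\cB]}|f|\le K\,.
\]
Now Lemma~\ref{key} yields $0=\beta\le b$. Thus $b=0$, and so $\beta_\cA=0=\beta$.
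\end{proof}

For Theorem~\ref{noncoercive} only the constants change. Let $\cB=\{0,\dots,I_1-1\}$, and fix a connecting word for each ordered pair of symbols in $\cB$. Let $P$ be the largest length of these words. Their symbols, together with $\cB$, form a finite irreducible set $\cA_1$. With $m:=\min f|_{\Sigma_\A(\cA_1)}$, the constant of \cite{BF} is
\begin{equation}\label{C}
C:=\min\bigl\{-P|m|-(P-1)|\beta|-2V,\ \ \beta-\epsilon-V\bigr\}\,.
\end{equation}

\begin{proof}[Proof that $\beta=\beta_\cA$ in Theorem~\ref{noncoercive}]
Take a finite irreducible set $\cA$ containing $\cA_1$ and all symbols below $I_2$. Put $b:=\max\{\beta_\cA,\beta-\epsilon\}\le\beta$ and $K:=b-C\ge V$. Conditions (a) and (b) follow from the hypotheses.

For (c), apply Lemma~\ref{closing} to the fixed word $w$ connecting $x_{n-1}$ to $x_0$. If $q=0$, the bound it gives is $V\le K$. If $1\le q\le P$, then $w$ also begins a point of $\Sigma_\A(\cA_1)$, so $S_qf(y)\ge-P|m|-V$ by \eqref{var}. Moreover $qb\le b+(P-1)|\beta|$. Hence
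\[
S_nf(x)-nb\le b+(P-1)|\beta|+P|m|+2V\le b-C=K\,.
\]
Lemma~\ref{key} yields $\beta\le b$, and therefore $b=\beta_\cA=\beta$.
\end{proof}

\section{Proof that $\supp\nu\subset\Sigma_\A(\cA)$ for every maximizing $\nu$}

In both theorems we found $b=\beta$. So a maximizing measure $\nu$ gives equality in Lemma~\ref{key}, and $\nu([\cA])=1$. By invariance, the closed set
\[
\Sigma_\A(\cA)=\bigcap_{n\ge0}\sigma^{-n}[\cA]
\]
has full measure, and thus contains $\supp\nu$. This completes the proofs of Theorems~\ref{main} and~\ref{noncoercive}.\qed

\begin{remark}
Since $f-\beta\le g$, inequality \eqref{bound} also shows that $S_nf\le n\beta+K$ on the whole non-compact shift, for all $n$. A bound of this form is Morris's sufficient condition for the subordination principle \cite{MorrisSub}.
\end{remark}

\section{The case of the full shift over $\R^+$}

Let $\R^+=[0,\infty)$ and give $\Sigma(\R^+)=(\R^+)^\N$ the product topology. Define $V$, $\beta$ and $\beta_\cA$ as before. Lemmas~\ref{closing} and~\ref{key} hold with the same proofs for Borel sets of symbols, and now every connecting word can be taken empty.

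\begin{theorem}\label{real}
Let $f:\Sigma(\R^+)\to\R$ be Borel, bounded above and of bounded variation. Suppose that, for some $I>0$ and $\epsilon>0$,
\[
f(x)<\max\{\beta_{[0,I]},\,\beta-\epsilon\}-V\quad\text{whenever }x_0>I\,.
\]
Then $\beta=\beta_{[0,I]}$, and every maximizing measure is supported in $[0,I]^\N$.
\end{theorem}

\begin{proof}
Take $\cB=\cA=[0,I]$, $b=\max\{\beta_\cA,\beta-\epsilon\}$ and $K=V$. The hypothesis gives (a) and (b), and Lemma~\ref{closing} with $q=0$ gives (c). By Lemma~\ref{key}, $b=\beta_\cA=\beta$. The argument of Section 4 then locates the supports.
\end{proof}

For coercive $f$ the hypothesis holds for all large $I$, which gives \cite[Corollary 1]{BF}. The choice $I=I_2$ gives \cite[Theorem 3]{BF}, where $f(x)<\inf f|_{[0,I_1]^\N}-V$ is assumed for $x_0\ge I_2$. Indeed, that infimum is at most $f(0,0,\dots)\le\beta_{[0,I_2]}$.

\end{document}
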